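\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title{The Liouville theorem for the $p(x)$-Laplacian\\ under Diening's averaging condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that bounded entire $p(\cdot)$-harmonic functions are constant whenever
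$1<p_-\le p_+<\infty$ and the Hardy--Littlewood maximal operator is bounded on
$L^{p(\cdot)}(\R^n)$. The result extends to quasiminimizers, to nonnegative solutions of
sublinear growth, and to generalized Orlicz integrands. A Jensen-type inequality with
summable error places the blow-downs of a solution in a classical De~Giorgi class.
We also show that in high dimensions the Muckenhoupt condition on single cubes does
not imply the Liouville property, even for Lipschitz exponents.

\medskip\noindent
\textbf{MSC~2020:} 35B53, 35J92, 42B25, 46E30.
\end{abstract}

\section{Introduction}

In 1961, Moser~\cite{Mo61} proved the Harnack inequality for uniformly elliptic equations
in divergence form. Because it is scale invariant, it forces bounded entire solutions to be
constant. The same reasoning applies to $p$-harmonic functions and to
quasiminimizers~\cite{DT84}. It breaks down for the equation
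\begin{equation}\label{eq:px}
\operatorname{div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=0\quad\text{in }\R^n.
\end{equation}
For log-H\"older exponents, the Harnack inequality on a ball of radius~$r$ reads
$\sup u\le C(\inf u+r)$, with $C$ depending on~$u$~\cite{Al97,HKL07}. This says nothing
as $r\to\infty$.

The Liouville problem for~\eqref{eq:px} was studied by Adamowicz and G\'orka~\cite{AG15}.
They found a counterexample on the line, where necessarily $p_-=1$, and obtained positive
results under assumptions such as $p_->n$ or global integrability of the gradient. The
difficult range is $p<n$, where the energy of a bounded solution in a ball of radius~$r$
could a priori be of order $r^{n-p}$. Recently, Muckenhoupt conditions have entered the
\emph{local} theory. Adamadze, Diening, Kopaliani and Ok~\cite{ADKO26} derived H\"older
continuity for the double phase model from a generalized Jensen inequality. Adamadze, Balci
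and Diening~\cite{ABD26} proved local boundedness and higher integrability
for~\eqref{eq:px} without log-H\"older continuity.

We solve the Liouville problem under the standard hypothesis of variable exponent harmonic
analysis. Write $p(\cdot)\in\mathcal A$ if the operators
\[
T_{\mathcal Q}f:=\sum_{Q\in\mathcal Q}\bigg(\fint_Q|f(y)|\,dy\bigg)\one_Q
\]
are bounded on $L^{p(\cdot)}(\R^n)$ uniformly over all families~$\mathcal Q$ of pairwise
disjoint cubes. For $1<p_-\le p_+<\infty$, Diening~\cite{Di05} showed that this is
equivalent to the boundedness of the maximal operator. The class contains all globally
log-H\"older exponents, as well as exponents that are discontinuous or have no limit at
infinity~\cite{Le05}.

\begin{theorem}[Liouville theorem]\label{th:main}
Let $n\ge2$ and $p(\cdot)\in\mathcal A$ with $1<p_-\le p_+<\infty$. There exists $\gamma>0$
such that every weak solution of~\eqref{eq:px} satisfying
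\begin{equation}\label{eq:growth}
\esssup_{|x|<R}|u(x)|=o(R)\quad\text{as }R\to\infty
\qquad\text{and}\qquad
u(x)\ge-C(1+|x|)^\gamma
\end{equation}
for some $C$ is constant. In particular, \emph{bounded} solutions and \emph{nonnegative
solutions of sublinear growth} are constant.
\end{theorem}

We have not found this statement in the literature even for bounded solutions and globally
log-H\"older exponents. Our second result shows that, unlike in the local theory, testing
on single cubes is not enough.

\begin{theorem}[Single cubes do not suffice]\label{th:counter}
For every $n\ge60$ there is a Lipschitz exponent with $\frac n2\le p(x)\le4n$ and
\begin{equation}\label{eq:muck}
\sup_Q\frac1{|Q|}\,\|\one_Q\|_{p(\cdot)}\|\one_Q\|_{p'(\cdot)}<\infty
\end{equation}
for which~\eqref{eq:px} has a bounded nonconstant weak solution of finite energy.
\end{theorem}

The idea behind Theorem~\ref{th:main} comes from Shalukhina's short proof of Diening's
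criterion~\cite{Sh26}: the averaging condition yields Jensen's inequality up to an error
that is \emph{summable over disjoint cubes}. For a solution of infinite energy, such an
error is negligible at large scales. Section~\ref{sec:prelim} fixes notation, and the proof
then has three stages:
\begin{enumerate}
\item In Section~\ref{sec:jensen}, we obtain a Jensen-type inequality with summable error
for functions with small average but \emph{arbitrarily large energy}.
\item In Section~\ref{sec:cacc}, we combine it with a level-set decay argument to prove a
Caccioppoli inequality on large cubes in which the variable exponent no longer appears.
\item In Section~\ref{sec:proof}, we blow the solution down and apply the classical
De~Giorgi theory to the limit. This proves Theorem~\ref{th:general}, a version of
Theorem~\ref{th:main} for quasiminimizers of generalized Orlicz integrals.
\end{enumerate}
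Theorem~\ref{th:counter} is proved in Section~\ref{sec:counter}. We have not tried to
optimize the dimension there, and we make no claim about nonnegative solutions of linear or
faster growth.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$. Cubes are half-open with sides parallel to the axes. We write $\ell(Q)$ for
the side length of~$Q$, $\lambda Q$ for its concentric dilate, and $Q_R$ for the cube of
side~$R$ centered at the origin. The averages of $f$ and $|f|$ over~$Q$ are $f_Q$
and~$|f|_Q$, and $\mathfrak S$ is the set of all families of pairwise disjoint cubes.

By an \emph{integrand} we mean a function $\varphi:\R^n\times[0,\infty)\to[0,\infty)$,
measurable in~$x$ and convex in~$t$, such that $\varphi(x,1)=1$ and, for some
$1<p_-\le p_+<\infty$,
\begin{equation}\label{eq:indices}
\lambda^{p_-}\varphi(x,t)\le\varphi(x,\lambda t)\le\lambda^{p_+}\varphi(x,t)
\quad\text{for all }\lambda\ge1,\ t\ge0.
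\end{equation}
The model case is $\varphi(x,t)=t^{p(x)}$. We set
\[
\varrho_E(f):=\int_E\varphi(x,|f(x)|)\,dx,\qquad
\varrho:=\varrho_{\R^n},\qquad
\Phi_Q(t):=\int_Q\varphi(x,t)\,dx.
\]
In the model case $\|f\|_{p(\cdot)}:=\inf\{\lambda>0:\varrho(f/\lambda)\le1\}$ and
$p':=p/(p-1)$. We refer to~\cite{DHHR11} for the basic properties of this norm.

\begin{lemma}[Elementary properties]\label{le:tool}
Every integrand satisfies the following:
\begin{enumerate}
\item[\textnormal{(a)}] $\varphi(x,t)\le t^{p_-}$ for $t\le1$, and
$\varphi(x,t)\ge t^{p_-}$ for $t\ge1$.
\item[\textnormal{(b)}] $\Phi_Q$ is strictly increasing, obeys~\eqref{eq:indices}, and
$\Phi_Q(1)=|Q|$.
\item[\textnormal{(c)}] $\varrho(f+g)\le2^{p_+}(\varrho(f)+\varrho(g))$ and
$\varrho\big(\sum_{i\ge0}|f_i|\big)\le\sum_{i\ge0}(i+2)^{2p_+}\varrho(f_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All claims follow from~\eqref{eq:indices}. For the last one, first use convexity with the
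weights $\frac1{(i+1)(i+2)}$.
\end{proof}

\begin{definition}
A function $u\in W^{1,1}_{\mathrm{loc}}(\R^n)$ with $\varrho_Q(\nabla u)<\infty$ for all
cubes~$Q$ is an \emph{entire $K$-quasiminimizer} if, for all compactly supported
$\psi\in W^{1,1}(\R^n)$,
\[
\varrho_{\{\psi\ne0\}}(\nabla u)\le K\,\varrho_{\{\psi\ne0\}}(\nabla u+\nabla\psi).
\]
\end{definition}

Weak solutions of~\eqref{eq:px} are the local minimizers of
$\int\frac1{p(x)}|\nabla u|^{p(x)}\,dx$, so they are quasiminimizers with $K=p_+/p_-$.
If $p(\cdot)$ is Lipschitz or belongs to~$\mathcal A$, mollification shows that smooth
test functions suffice in their definition.

\begin{lemma}[Hole filling]\label{le:hole}
Let $u$ be an entire $K$-quasiminimizer, $k\in\R$, and let $v=(\pm u-k)_+$ or $v=u-k$.
If $Q'\subset Q''$ are concentric cubes and $h:=\ell(Q'')-\ell(Q')>0$, then with
$K_1:=4^{p_+}K$,
\[
\varrho_{Q'}(\nabla v)\le K_1\big[\varrho_{Q''\setminus Q'}(\nabla v)+\varrho_{Q''}(v/h)\big].
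\]
\end{lemma}
\begin{proof}
Take $0\le\zeta\le1$ with $\zeta=1$ on~$Q'$, $\zeta=0$ off~$Q''$ and
$|\nabla\zeta|\le2/h$. For $v=(u-k)_+$, test with $\psi=-\zeta v$. On $\{\psi\ne0\}$ we
have $\nabla u=\nabla v$ and $\nabla u+\nabla\psi=(1-\zeta)\nabla v-v\nabla\zeta$, which
gives the claim. The same applies to~$-u$, and adding the two cases handles $v=u-k$.
\end{proof}

We also use the standard iteration lemma~\cite[Lemma~6.1]{Gi03}. If $Z\ge0$ is bounded on
$[\ell/2,\ell]$, $\vartheta<1$, and
\begin{equation}\label{eq:iter}
Z(r)\le\vartheta Z(r')+a\Big(\frac{\ell}{r'-r}\Big)^N+b
\quad\text{for }\tfrac\ell2\le r<r'\le\ell,
\end{equation}
then $Z(\ell/2)\le C(\vartheta,N)\,(a+b)$.

Our last tool is the classical theory for a constant exponent. Put
\[
\omega_U(R):=\fint_{Q_R}|U-U_{Q_R}|\,dx.
\]

\begin{theorem}[Liouville theorem in De~Giorgi classes]\label{th:DG}
Let $1<s<n$ and $c\ge1$. Suppose that $U\in W^{1,s}_{\mathrm{loc}}(\R^n)$ satisfies
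\begin{equation}\label{eq:DG}
\bigg(\fint_{\frac12Q}|\nabla(\pm U-k)_+|^s\,dx\bigg)^{\frac1s}
\le\frac c{\ell(Q)}\fint_Q(\pm U-k)_+\,dx
\end{equation}
for all cubes~$Q$ and all $k\in\R$. There is $\gamma_0=\gamma_0(n,s,c)\in(0,1)$ such that
$U$ is constant if either $U$ is bounded below or $2^{-j\gamma_0}\omega_U(2^j)\to0$.
\end{theorem}
\begin{proof}
Let $Q'\subset Q''$ and $h$ be as in Lemma~\ref{le:hole}. Cover $Q'$ by grid cubes of
side~$h/4$ and use~\eqref{eq:DG} with H\"older's inequality. This gives
$\int_{Q'}|\nabla v|^s\le Ch^{-s}\int_{Q''}v^s$ for $v=(\pm U-k)_+$, so $U$ belongs to the
homogeneous De~Giorgi class of exponent~$s$. By~\cite{DT84} and \cite[Chapter~7]{Gi03},
there are $C$ and $\gamma_0$, depending only on $n,s,c$, such that for all $Q$, $k$ and
$\lambda\le1$,
\[
\sup_{\frac12Q}|U-k|\le C\bigg(\fint_Q|U-k|^s\bigg)^{\frac1s},
\qquad
\osc_{\lambda Q}U\le C\lambda^{\gamma_0}\osc_QU,
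\]
and $\sup_Q(U-k)\le C\inf_Q(U-k)$ whenever $U\ge k$ on~$\R^n$. The last estimate with
$k=\inf U$ settles the first case. By~\eqref{eq:DG} and Poincar\'e's inequality, the
$L^s$ mean oscillation of~$U$ on $Q_{R/2}$ is at most $C\omega_U(R)$. Hence
$\osc_{Q_r}U\le C(r/R)^{\gamma_0}\omega_U(R)$ for $r\le R/4$, which settles the second case.
\end{proof}

\section{Jensen-Type Inequality for Small Averages}\label{sec:jensen}

The following condition is all that we shall require of the integrand.

\begin{definition}
We write $\varphi\in\mathcal J$ if there is $A\ge1$ such that
\begin{equation}\label{eq:J}
\varrho\big(\min\{1,T_{\mathcal Q}f\}\big)\le A\big(\varrho(f)+1\big)
\quad\text{for all }\mathcal Q\in\mathfrak S\text{ and }f\in L^1_{\mathrm{loc}}(\R^n).
\end{equation}
\end{definition}

The inequality of~\cite[Theorem~4.1]{Sh26}, like its predecessors in~\cite{Ko07,Le10},
assumes $\|f\|_{p(\cdot)}\le1$. We need to drop this restriction. Step~1 below is a short
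form of the threshold argument of Lerner~\cite{Le17} used in~\cite{Sh26}. Step~2 plays the
role of the characteristic window of~\cite[Section~4]{Sh26}; the geometric interpolation
used in it also appears in the work of Gon\c calves, Oikari and Roberts~\cite{GOR26}.

\begin{theorem}[Jensen-type inequality]\label{th:jensen}
Let $p(\cdot)\in\mathcal A$ with $1<p_-\le p_+<\infty$. There are $A\ge1$ and numbers
$b(Q)\ge0$, with $\sum_{Q\in\mathcal Q}b(Q)\le A$ for every $\mathcal Q\in\mathfrak S$, such
that for all cubes~$Q$ and all $f\in L^1(Q)$,
\begin{equation}\label{eq:jensen}
\int_Q\min\{1,|f|_Q\}^{p(x)}\,dx\le A\int_Q|f(x)|^{p(x)}\,dx+b(Q).
\end{equation}
In particular, $t^{p(x)}\in\mathcal J$.
\end{theorem}
\begin{proof}
Let $C_0:=2\sup_{\mathcal Q}\|T_{\mathcal Q}\|_{L^{p(\cdot)}\to L^{p(\cdot)}}$ and
$A:=(2C_0)^{p_+}$. Then $\varrho(f)\le2$ implies $\varrho(T_{\mathcal Q}f)\le A$. The norm
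conjugate formula~\cite[Corollary~3.2.14]{DHHR11} gives
$\|\one_Q\|_{p(\cdot)}\|\one_Q\|_{p'(\cdot)}\le C_0|Q|$.

\paragraph*{Step 1: The summable error.} Define
\[
b(Q):=\sup\big\{\Phi_Q(|f|_Q)-A\varrho_Q(f)\,:\,\varrho_Q(f)\le1\big\}\ge0.
\]
Take finitely many disjoint cubes~$P_i$ and functions $f_i$ supported in~$P_i$ with
$\varrho(f_i)\le1$ and $\Phi_{P_i}(|f_i|_{P_i})>A\varrho(f_i)$. If $\sum_i\varrho(f_i)>1$,
then some partial sum~$f$ of the~$f_i$ has $1<\varrho(f)\le2$. For the corresponding family
we get $\varrho(T_{\mathcal Q}f)>A$, which is impossible. Therefore
$\sum_i\varrho(f_i)\le1$, and so $\sum_i\Phi_{P_i}(|f_i|_{P_i})\le A$. Taking suprema gives
$\sum_{Q\in\mathcal Q}b(Q)\le A$.

\paragraph*{Step 2: Large energy.} After dividing $f$ by $\max\{1,|f|_Q\}$, we may assume
$t:=|f|_Q\le1$. If $\varrho_Q(f)\le1$, then~\eqref{eq:jensen} holds by the definition
of~$b$. If $\Phi_Q(t)\le1<\varrho_Q(f)$, it is trivial. So let $\Phi_Q(t)>1$, and put
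$t_1:=\|\one_Q\|_{p(\cdot)}^{-1}$ and $\sigma_1:=\|\one_Q\|_{p'(\cdot)}^{-1}$. Then
\[
\fint_Qt_1^{p(x)}\,dx=\fint_Q\sigma_1^{p'(x)}\,dx=\frac1{|Q|}\le C_0\,\sigma_1t_1.
\]
Since $t_1<t\le1$, we have $t=t_1^\theta$ with $\theta\in[0,1)$. Set
$\sigma:=\sigma_1^\theta$. The concavity of $z\mapsto z^\theta$ yields
\[
\fint_Qt^{p(x)}\,dx\le C_0\,\sigma t
\quad\text{and}\quad
\fint_Q\sigma^{p'(x)}\,dx\le C_0\,\sigma t.
\]
By Young's inequality,
\[
2C_0\,\sigma t=\fint_Q\sigma\cdot2C_0|f|\,dx\le C_0\,\sigma t+A\fint_Q|f|^{p(x)}\,dx.
\]
Thus $\Phi_Q(t)\le C_0\,\sigma t\,|Q|\le A\varrho_Q(f)$.
\end{proof}

Condition~\eqref{eq:J} does not require any local regularity, as the next lemma shows.

\begin{lemma}[Integrands with a limit at infinity]\label{le:limit}
Suppose there are a convex $\varphi_\infty:[0,1]\to[0,\infty)$, a nonnegative
$g\in L^1(\R^n)$ and $C\ge1$ such that
$\varphi(x,t)\le C\varphi_\infty(t)+g(x)$ and $\varphi_\infty(t)\le C\varphi(x,t)+g(x)$
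for all $t\le1$. Then $\varphi\in\mathcal J$.
\end{lemma}
\begin{proof}
As before, we may assume $|f|_Q\le1$. Let $f_1:=f\one_{\{|f|\le1\}}$ and $f_2:=f-f_1$.
Jensen's inequality for $\varphi_\infty$ gives
$\Phi_Q(|f_1|_Q)\le C^2\varrho_Q(f)+2C\int_Qg$, while Lemma~\ref{le:tool}(a) gives
$\Phi_Q(|f_2|_Q)\le\int_Q|f_2|\le\varrho_Q(f)$. Now sum over $Q\in\mathcal Q$.
\end{proof}

The lemma covers every \emph{measurable} exponent with $1<p_-\le p_+<\infty$ and
$|p(x)-p_\infty|\le C/\log(e+|x|)$; take $g=(e+|x|)^{-n-1}$. It also covers the normalized
double phase integrand $(t^p+a(x)t^q)/(1+a(x))$ with $1<p<q$ and $0\le a\in L^\infty$.

\section{An Unweighted Caccioppoli Inequality}\label{sec:cacc}

In this section and the next, $\varphi\in\mathcal J$ is fixed, and constants depend only on
$n$, $p_\pm$, $A$ and~$K$. The first lemma is a dual, modular form of the level-set decay
technique of Diening~\cite{Di05}, as presented in~\cite[Section~3]{Sh26}.

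\begin{lemma}[Self-improvement]\label{le:self}
There are $s\in(1,\min\{p_-,2\})$ and $C$ with the following property. If $0<t\le1$,
$\Phi_Q(t)\ge1$ and $\varrho_Q(f)\le\Phi_Q(t)$, then
\[
\bigg(\fint_Q|f|^s\,dx\bigg)^{\frac1s}\le Ct.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{le:tool}(a),
$\int_{Q\cap\{|f|>1\}}|f|^{p_-}\le\Phi_Q(t)\le t^{p_-}|Q|$. We may therefore assume that $f$
belongs to
\[
\mathcal B:=\{g\,:\,0\le g\le\one_Q,\ \varrho(g)\le\Phi_Q(t)\}.
\]
Since $\Phi_Q(t)\ge1$, condition~\eqref{eq:J} gives
\begin{equation}\label{eq:B}
\varrho(T_{\mathcal Q}g)\le2A\,\Phi_Q(t)
\quad\text{for all }g\in\mathcal B\text{ and }\mathcal Q\in\mathfrak S.
\end{equation}
The choice $\mathcal Q=\{Q\}$ shows that $g_Q\le t_0:=2At$ for all $g\in\mathcal B$.

Let $a:=2^{n+1}$. For $k\ge0$, let $\mathcal P_k$ consist of the maximal dyadic subcubes
$P$ of~$Q$ with $f_P>a^kt_0$, and let $\Omega_k$ be their union. These cubes differ
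from~$Q$, so $f_P\le2^na^kt_0$ and hence $|P\cap\Omega_{k+1}|\le\frac12|P|$. Set
\[
\mu_k:=\sup_{g\in\mathcal B}\int_{\Omega_k}g\,dx\le t_0|Q|.
\]
Given $N\ge1$ and $g\in\mathcal B$ vanishing outside $\Omega_{k+N}$, consider
\[
G:=\sum_{j=k}^{k+N-1}\one_{\Omega_j\setminus\Omega_{j+1}}\,T_{\mathcal P_j}g.
\]
The terms have disjoint supports, and each has integral at least $\frac12\int g$. Moreover
$0\le G\le\one_{\Omega_k}$, and~\eqref{eq:B} implies $(2AN)^{-1/p_-}G\in\mathcal B$.
Consequently,
\[
\tfrac N2\,\mu_{k+N}\le(2AN)^{1/p_-}\mu_k.
\]
As $p_->1$, we can fix $N$ so that $\mu_{k+N}\le\frac12\mu_k$. Then
$\mu_k\le2^{1-k/N}t_0|Q|$ for all~$k$. Almost everywhere outside $\Omega_k$ we have
$f\le a^kt_0$, and $\Omega_k$ is empty for large~$k$. Therefore
\[
\int_Qf^s\,dx\le t_0^s|Q|+\sum_{k\ge0}(a^{k+1}t_0)^{s-1}\mu_k\le Ct^s|Q|,
\]
provided $s>1$ is so close to~$1$ that $a^{s-1}<2^{1/N}$.
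\end{proof}

For a cube~$Q$, let $\E_jv$ be the function that equals $v_P$ on each dyadic subcube~$P$ of
side $2^{-j}\ell(Q)$. The $L^1$ Poincar\'e inequality provides $c_n\ge1$ such that
\begin{equation}\label{eq:mart}
|\E_{j+1}v-\E_jv|\le c_n2^{-j}\ell(Q)\,\E_j|\nabla v|.
\end{equation}
The next lemma is where the error must be summable: it is added up over all cubes of a
generation.

\begin{lemma}[Poincar\'e inequality for bounded functions]\label{le:poinc}
Let $v\in W^{1,1}(Q)$ satisfy $|v|\le Lh$, where $L\ge1$ and $h>0$. If $m\ge0$ and
$\theta:=c_n2^{-m}\ell(Q)/h\le1$, then with a constant $C_1\ge1$,
\[
\varrho_Q\Big(\frac{v-\E_mv}h\Big)\le C_1L^{p_+}\theta^{p_-}\big(\varrho_Q(\nabla v)+1\big).
\]
\end{lemma}
\begin{proof}
Put $D_i:=|\E_{m+i+1}v-\E_{m+i}v|/h$ and $\theta_i:=2^{-i}\theta$. Let $P$ be a cube of
generation $m+i$, and let $t:=|\nabla v|_P$. By~\eqref{eq:mart},
$D_i\le\min\{2L,\theta_it\}$ on~$P$.

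If $t\le1$, then $\varrho_P(D_i)\le\theta_i^{p_-}\Phi_P(t)$. By~\eqref{eq:J}, these cubes
contribute at most $A\theta_i^{p_-}(\varrho_Q(\nabla v)+1)$ in total.

If $t>1$, then $\varphi(x,D_i)\le(2L)^{p_+}(\theta_it)^{p_-}$ on~$P$. The function
$g:=2|\nabla v|\one_{\{2|\nabla v|>1\}}$ has $g_P\ge2t-1\ge t$, so
\[
t^{p_-}|P|\le\int_Pg^{p_-}\,dx\le2^{p_+}\varrho_P(\nabla v).
\]
Altogether, $\varrho_Q(D_i)\le CL^{p_+}\theta_i^{p_-}(\varrho_Q(\nabla v)+1)$. Since
$|v-\E_mv|/h\le\sum_iD_i$ almost everywhere, Lemma~\ref{le:tool}(c) finishes the proof.
\end{proof}

\begin{theorem}[Caccioppoli inequality]\label{th:cacc}
Let $u$ be an entire $K$-quasiminimizer and $v=(\pm u-k)_+$. Let $Q$ be a cube of
side~$\ell$ on which $v\le\ell$. Then:
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(energy bound)}
$\varrho_{\frac12Q}(\nabla v)\le C\big(\Phi_Q(v_Q/\ell)+1\big)$.
\item[\textnormal{(b)}] \emph{(unweighted bound)} If $0<t\le1$ and $\Phi_Q(t)\ge1$, then with
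$s$ from Lemma~\ref{le:self} and a constant $C_2\ge1$,
\[
\bigg(\fint_{\frac12Q}|\nabla v|^s\,dx\bigg)^{\frac1s}\le C_2\Big(\frac{v_Q}\ell+t\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q(r):=\frac r\ell Q$ and $Z(r):=\varrho_{Q(r)}(\nabla v)$. Take
$\frac\ell2\le r<r'\le\ell$, and set $h:=r'-r$ and $L:=\ell/h$. Adding $K_1Z(r)$ to both
sides in Lemma~\ref{le:hole} gives
\[
Z(r)\le\vartheta Z(r')+\varrho_{Q(r')}(v/h),\qquad\vartheta:=\frac{K_1}{K_1+1}.
\]
Let $m\ge0$ be the least integer with
$2^{p_+}C_1L^{p_+}(c_n2^{-m}L)^{p_-}\le\frac{1-\vartheta}2$. Then
$2^m\le CL^{1+p_+/p_-}$, and Lemma~\ref{le:poinc} applies on $Q(r')$. On this cube we also
have $\E_mv\le2^{(m+1)n}v_Q$. Hence, for some $N=N(n,p_\pm)$,
\[
\varrho_{Q(r')}(v/h)\le\frac{1-\vartheta}2\big(Z(r')+1\big)+CL^N\Phi_Q(v_Q/\ell).
\]
Thus~\eqref{eq:iter} holds with $\frac{1+\vartheta}2$ in place of~$\vartheta$, and (a)
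follows.

For (b), let $t_1:=\max\{t,v_Q/\ell\}\le1$. Then $\Phi_Q(t_1)\ge1$, and (a) gives
$\varrho_{\frac12Q}(\nabla v)\le2C\,\Phi_Q(t_1)$. Apply Lemma~\ref{le:self} with $t_1$ to
$f:=(2C)^{-1}|\nabla v|\one_{\frac12Q}$.
\end{proof}

\section{Proof of the Liouville Theorem}\label{sec:proof}

By Theorem~\ref{th:jensen}, the following result contains Theorem~\ref{th:main}. Using
compactness to prove Liouville theorems is familiar from homogenization~\cite{AL89}, and the
scales selected in Case~1 below are P\'olya peaks. For finite-energy Liouville theorems with
a constant exponent, see~\cite{BBS21}.

\begin{theorem}\label{th:general}
Let $\varphi\in\mathcal J$ and $K\ge1$. There exists $\gamma=\gamma(n,p_\pm,A,K)>0$ such
that every entire $K$-quasiminimizer satisfying~\eqref{eq:growth} is constant.
\end{theorem}
\begin{proof}
Take $\gamma_0=\gamma_0(n,s,C_2)$ from Theorem~\ref{th:DG} and set $\gamma:=\gamma_0/2$.
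Below, $R$ runs through the numbers $2^j$, $j\ge0$, and $\omega:=\omega_u$.
By~\eqref{eq:growth}, $\omega(R)=o(R)$, and $|u-u_{Q_R}|\le R$ on~$Q_R$ for large~$R$.

\paragraph*{Step 1: Finite energy.} Suppose $\varrho(\nabla u)<\infty$. We claim that
\begin{equation}\label{eq:vanish}
\Phi_{Q_R}\big(|\nabla u|_{Q_R}\big)\to0\quad\text{as }R\to\infty.
\end{equation}
Given $\lambda\ge1$, split $|\nabla u|=f_0+f_1$ with $f_0\in L^1(\R^n)$ and
$\varrho(\lambda f_1)\le1$. For large~$R$,
\[
\Phi_{Q_R}(|f_0|_{Q_R})\le R^n\big(R^{-n}\|f_0\|_1\big)^{p_-}\to0.
\]
By~\eqref{eq:J}, $\Phi_{Q_R}(\min\{1,\lambda|f_1|_{Q_R}\})\le2A$. Once $R^n>2A$, this
minimum is less than~$1$, so $\Phi_{Q_R}(|f_1|_{Q_R})\le2A\lambda^{-p_-}$. Since $\lambda$ is
arbitrary, \eqref{eq:vanish} follows.

Now apply Lemma~\ref{le:poinc} on~$Q_R$ to $v:=u-u_{Q_R}$, with $h=R$, $L=1$ and $m$ large.
We have $|\E_mv|\le2^{mn}\omega(R)\le C2^{mn}R\,|\nabla u|_{Q_R}$, so~\eqref{eq:vanish} yields
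\[
\limsup_{R\to\infty}\varrho_{Q_R}(v/R)\le C2^{-mp_-}\big(\varrho(\nabla u)+1\big).
\]
Letting $m\to\infty$, we see that $\varrho_{Q_R}(v/R)\to0$. Also
$\varrho_{Q_R\setminus Q_{R/2}}(\nabla u)\to0$. Lemma~\ref{le:hole} with $Q'=Q_{R/2}$ and
$Q''=Q_R$ then shows that $\nabla u=0$.

\paragraph*{Step 2: Blow-down.} From now on, suppose $\varrho(\nabla u)=\infty$.
Theorem~\ref{th:cacc}(a), applied to the positive and negative parts of $u-u_{Q_R}$, implies
\begin{equation}\label{eq:infty}
\Phi_{Q_R}\big(\omega(R)/R\big)\to\infty\quad\text{as }R\to\infty.
\end{equation}
Let $R_j\to\infty$ be scales with $\omega(R_j)>0$ and
\begin{equation}\label{eq:scales}
\omega(R)\le\frac R{R_j}\,\omega(R_j)\quad\text{for all }R\ge R_j.
\end{equation}
Define
\[
U_j(x):=\frac{u(R_jx)-u_{Q_{R_j}}}{\omega(R_j)},\qquad t_j:=\frac{\omega(R_j)}{R_j}\to0.
\]
Because $|u_{Q_R}-u_{Q_{R/2}}|\le2^n\omega(R)$, condition~\eqref{eq:scales} shows that
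$(U_j)$ is bounded in $L^1_{\mathrm{loc}}$.

Fix a cube~$P$, and let $P_j:=\{R_jx:x\in P\}$. Choose $\Lambda\ge1$ with
$P\subset Q_\Lambda$, and put $\eta:=|P|/\Lambda^n$. Condition~\eqref{eq:J} for the single
cube $Q_{\Lambda R_j}$ and $f=\eta^{-1}t_j\one_{P_j}$ gives, for large~$j$,
\[
\Phi_{Q_{R_j}}(t_j)\le\Phi_{Q_{\Lambda R_j}}(t_j)\le A\big(\eta^{-p_+}\Phi_{P_j}(t_j)+1\big).
\]
By~\eqref{eq:infty}, it follows that $\Phi_{P_j}(\varepsilon t_j)\to\infty$ for every
$\varepsilon>0$. For fixed $k\in\R$, the function
$(\pm(u-u_{Q_{R_j}})-k\,\omega(R_j))_+$ is $o(R_j)$ on~$P_j$. We may therefore apply
Theorem~\ref{th:cacc}(b) to it with $t=\varepsilon t_j$. After rescaling, we get for
large~$j$
\[
\bigg(\fint_{\frac12P}|\nabla(\pm U_j-k)_+|^s\,dx\bigg)^{\frac1s}
\le\frac{C_2}{\ell(P)}\fint_P(\pm U_j-k)_+\,dx+C_2\varepsilon.
\]
Hence $(U_j)$ is eventually bounded in $W^{1,s}$ on each cube, and a subsequence converges in
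$L^1_{\mathrm{loc}}$ to some $U\in W^{1,s}_{\mathrm{loc}}(\R^n)$. By weak lower
semicontinuity, $U$ satisfies~\eqref{eq:DG} with $c=C_2$. Since $\omega_U(1)=1$, the
function $U$ is \emph{not constant}.

It remains to choose the scales so as to contradict Theorem~\ref{th:DG}.

\paragraph*{Case 1: $\omega(R)R^{-\gamma}$ is unbounded.} Since $\omega(R)=o(R)$, the ratio
$\omega(R)/(R^\gamma+R/j)$ attains its maximum at some~$R_j$. These maxima tend to infinity
with~$j$. Hence $\omega(R_j)R_j^{-\gamma}\to\infty$ and $R_j\to\infty$. By maximality,
\[
\omega(R)\le\max\Big\{\Big(\frac R{R_j}\Big)^\gamma,\frac R{R_j}\Big\}\,\omega(R_j)
\quad\text{for all }R.
\]
Thus~\eqref{eq:scales} holds, and
\[
|u_{Q_{R_j}}|\le|u_{Q_1}|+2^n\sum_{R\le R_j}\omega(R)\le|u_{Q_1}|+C\omega(R_j).
\]
Together with $u\ge-C(1+|x|)^\gamma$ and $R_j^\gamma=o(\omega(R_j))$, this shows that $U$ is
bounded below. So $U$ is constant, a contradiction.

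\paragraph*{Case 2: $\omega(R)R^{-\gamma}$ is bounded.} Let $\gamma_1:=\frac34\gamma_0$, and
let $R_j$ maximize $\omega(R)R^{-\gamma_1}$ over $R\ge2^j$. Then
$\omega(R)\le(R/R_j)^{\gamma_1}\omega(R_j)$ for $R\ge R_j$. Thus~\eqref{eq:scales} holds, and
$\omega_U(R)\le R^{\gamma_1}$ for all~$R$. Again $U$ is constant, a contradiction.
\end{proof}

\section{Failure under the Muckenhoupt Condition}\label{sec:counter}

At small gradients, a large exponent acts as an insulator. We build two transient networks of
thin wires with a small exponent, and coat each wire with a large one. Conductors separated
by an insulator go back to Zhikov's checkerboard example~\cite{Zh95}. The point here is that
the wires can be made sparse enough for~\eqref{eq:muck} to hold. In this section, constants
depend only on~$n$, and $\jb x:=e+|x|$.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
\textbf{Step 1: The exponent.} Let $F(y):=|y|y$. Let $\Gamma_+$ be the union of the segments
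$[F(y),F(y+e_i)]$, where $y\in\mathbb N_0^n$ and $1\le i\le n$, and let
$\Gamma_-:=-\Gamma_+$. Put $d_\pm:=\operatorname{dist}(\cdot,\Gamma_\pm)$ and
$d:=\max\{1,\min\{d_+,d_-\}\}$. Define
\[
p(x):=\pi\bigg(\frac{\log d(x)}{\log\jb x}\bigg),\qquad
\pi(\lambda):=\frac n2+14n\,\big(\min\{\lambda,\tfrac12-\lambda\}\big)_+.
\]
Since $1\le d\le\jb x$, the exponent is Lipschitz. It satisfies $\frac n2\le p\le4n$, and it
equals $\frac n2$ on the sets $D_\pm:=\{d_\pm<1\}$.

We have $|F(y)-F(y')|\simeq(|y|+|y'|)|y-y'|$. Hence a segment issuing from $F(y)$ has length
$\simeq1+|y|$, its points satisfy $\jb x\simeq(1+|y|)^2$, and every ball
$B(x,C\jb x^{1/2})$ meets a bounded number of segments.

Call a cube~$Q$ of side $\rho\ge1$ and center~$x_Q$ \emph{remote} if
$R:=\jb{x_Q}\ge2\sqrt n\rho$. Then $\jb x\simeq R$ on~$Q$. Put $H:=\min\{\rho,R^{1/2}\}$ and
tile $Q$ by cubes of side $\simeq H$. Each tile lies within distance~$H$ of a bounded number
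of segments, so
\begin{equation}\label{eq:vol}
|Q\cap\{d\le r\}|\le C(r/H)^{n-1}|Q|\quad\text{for }r\ge1.
\end{equation}
Set $\beta:=\frac{56n}{n-2}$. For $n\ge60$, both $\beta$ and $\frac{7n}8$ are less than
$n-1$. Therefore
\begin{equation}\label{eq:moment}
\fint_Q\max\{1,H/d\}^\alpha\,dx\le C\quad\text{for }\alpha\in\{\beta,\tfrac{7n}8\}.
\end{equation}
For large~$R$, the annulus $\{R\le\jb x<2R\}$ is covered by a bounded number of remote cubes
of side $\simeq R$. So~\eqref{eq:vol} and~\eqref{eq:moment} also hold on these annuli, with
$H=R^{1/2}$.

\paragraph*{Step 2: The Muckenhoupt condition.} It suffices to find, for each cube~$Q$ of
side~$\rho$, a number $\bar p\in[\frac n2,4n]$ such that
\begin{equation}\label{eq:two}
\fint_Q|Q|^{1-p(x)/\bar p}\,dx\le C
\quad\text{and}\quad
\fint_Q|Q|^{1-p'(x)/\bar p'}\,dx\le C.
\end{equation}
Indeed, these give $\|\one_Q\|_{p(\cdot)}\le C|Q|^{1/\bar p}$ and
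$\|\one_Q\|_{p'(\cdot)}\le C|Q|^{1/\bar p'}$. Both bounds are immediate when
$|\log\rho|\cdot\osc_Qp\le C$. This is the case if $\rho\le1$. It is also the case if $Q$ is
remote and $\inf_Qd\ge\rho$, because then $\osc_Qp\le C/\log R$. For the remaining cubes we
use that, for $q,\bar p\ge\frac n2$,
\begin{equation}\label{eq:conj}
1-\frac{q'}{\bar p'}=\frac{q-\bar p}{\bar p\,(q-1)}
\le\min\bigg\{\frac{4(q-\bar p)_+}{n(n-2)},\frac2n\bigg\}.
\end{equation}

Let $Q$ be remote with $\inf_Qd<\rho$, so that $d\le C\rho$ on~$Q$. Put
\[
\bar\lambda:=\frac{\log H}{\log R}\le\frac12,\qquad
\lambda(x):=\frac{\log\min\{d(x),H\}}{\log R}\le\bar\lambda,\qquad
\bar p:=\pi(\bar\lambda).
\]
Then $p(x)=\pi(\lambda(x))+O(1/\log R)$ on~$Q$. Since $|Q|\le R^n$, we may replace $p(x)$ by
$q:=\pi(\lambda(x))$ in~\eqref{eq:two}. Note that $R^{\bar\lambda-\lambda}=\max\{1,H/d\}$.

If $H=R^{1/2}$, then $\bar p=\frac n2\le q$, and the first integrand is at most~$1$.
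Otherwise $|Q|=R^{n\bar\lambda}$. The function $\pi$ is concave on $[0,\frac12]$ and
$\pi(0)\ge\frac18\bar p$, so $1-q/\bar p\le\frac78(1-\lambda/\bar\lambda)$. The first
integrand is then at most $\max\{1,H/d\}^{7n/8}$. In both situations
$q-\bar p\le14n(\bar\lambda-\lambda)$, so by~\eqref{eq:conj} the second integrand is at most
$\max\{1,H/d\}^\beta$. Now~\eqref{eq:moment} gives~\eqref{eq:two}.

Finally, let $\rho>1$ and let $Q$ not be remote, so that $\jb x\le C\rho$ on~$Q$. Take
$\bar p:=\frac n2$. The first bound in~\eqref{eq:two} is trivial. Writing
$\rho=(\rho/\jb x)\jb x$ and using both estimates in~\eqref{eq:conj}, we find
\[
|Q|^{1-p'(x)/\bar p'}\le C\Big(\frac\rho{\jb x}\Big)^2\max\{1,\jb x^{1/2}/d\}^\beta.
\]
By~\eqref{eq:moment} on dyadic annuli, the integral of this over~$Q$ is at most
$C\sum_{2^j\le C\rho}\rho^22^{j(n-2)}\le C|Q|$. This proves~\eqref{eq:muck}.

\paragraph*{Step 3: The networks are insulated.} Let $\chi(t):=\min\{1,(2-t)_+\}$ and
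\[
w:=\chi\big(d_+\jb x^{-1/4}\big)-\chi\big(d_-\jb x^{-1/4}\big).
\]
Then $|w|\le1$. The networks lie in opposite orthants, so $d_++d_-\ge\frac12|x|$. Thus,
outside a compact set, $w=\pm1$ on~$D_\pm$, and $\nabla w$ vanishes unless
$\jb x^{1/4}\le d\le2\jb x^{1/4}$. On the latter set, $p\ge4n-C/\log\jb x$ and
$|\nabla w|\le C\jb x^{-1/4}$, whence $|\nabla w|^{p(x)}\le C\jb x^{-n}$.
By~\eqref{eq:vol}, the annulus $\jb x\simeq2^j$ contributes at most $C2^{-j(n-1)/4}$ to the
energy. Hence $\varrho(\nabla w)<\infty$.

\paragraph*{Step 4: The networks are transient.} Let $X$ be the set of functions $w+g$ with
$g$ Lipschitz and compactly supported. We claim that
\begin{equation}\label{eq:trans}
\|\nabla v\|_{L^{n/2}(D_+\cup D_-)}\ge c>0\quad\text{for all }v\in X.
\end{equation}
We use the flow generated by P\'olya's urn, as in~\cite{LP10}. Let $Y_0=0$, and let
$Y_{k+1}=Y_k+e_i$ with probability $(Y_k^i+1)/(k+n)$. By induction, $Y_k$ is uniformly
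distributed on the points of $\mathbb N_0^n$ with coordinate sum~$k$. So the polygonal path
through the points $F(Y_k)$ uses a given segment of~$\Gamma_+$ with probability at most
$C\jb x^{(1-n)/2}$, where $x$ is any point of that segment.

Translate this path by a point~$z$ of the unit ball~$B$. The translated path stays in~$D_+$,
and $v=1$ on it eventually. For almost every~$z$, the quantity $|v(z)-1|$ is therefore at
most the integral of $|\nabla v|$ along it. Average over~$z$ and over the paths. Each unit
ball meets a bounded number of segments, each in length at most~$2$, so
\[
|v_B-1|\le C\int_{D_+}|\nabla v|\,\jb x^{\frac{1-n}2}\,dx\le C\|\nabla v\|_{L^{n/2}(D_+)}.
\]
The last step is H\"older's inequality. Indeed, \eqref{eq:vol} gives
$|D_+\cap\{\jb x\simeq R\}|\le CR^{(n+1)/2}$, and
$\frac{n+1}2-\frac{n-1}2\cdot\frac n{n-2}=-\frac1{n-2}<0$. In the same way,
$|v_B+1|\le C\|\nabla v\|_{L^{n/2}(D_-)}$. Adding the two bounds proves~\eqref{eq:trans}.

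\paragraph*{Step 5: The solution.} Let $(v_j)\subset X$ be a minimizing sequence for
$I(v):=\int\frac1{p(x)}|\nabla v|^{p(x)}\,dx$. Truncation at $\pm1$ preserves~$X$ and does
not increase~$I$, so we may assume $|v_j|\le1$. Both $X$ and $I$ are convex, and
$L^{p(\cdot)}$ is reflexive. By Rellich's theorem and Mazur's lemma, we may thus also assume
that $v_j\to u$ in $L^1_{\mathrm{loc}}$ and $\nabla v_j\to\nabla u$ in $L^{p(\cdot)}$. Then
$|u|\le1$, and for every compactly supported Lipschitz function~$g$,
\[
I(u+g)=\lim_{j\to\infty}I(v_j+g)\ge\inf_XI=I(u).
\]
Hence $u$ is a bounded weak solution of~\eqref{eq:px} with finite energy. Since $p=\frac n2$
on $D_+\cup D_-$, inequality~\eqref{eq:trans} passes to the limit, and $u$ is not constant.
\end{proof}

\end{document}
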